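# The maximal mass of vector dark matter in the $U(1)_X$ Higgs portal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how heavy thermal vector dark matter can be in the $U(1)_X$ Higgs portal model if all couplings stay perturbative up to the Planck scale. We use tree-level annihilation and the standard Boltzmann equation. The annihilation rate through the dark Higgs, integrated over the thermal history, obeys a sum rule that does not involve the mixing angle. Together with the two-loop running of the dark quartic coupling, it gives $m_V<36$ TeV over the whole four-dimensional parameter space. Conversely, for every mass between 10 and 25 TeV we construct a point that has the observed abundance, passes the LZ and Fermi-LAT limits, and is perturbative to the Planck scale at one loop. The viable range previously reported ended at 10 TeV and came with no upper limit. We also show that the non-resonant region, recently reported to close at 1 TeV, extends at least to 2.5 TeV. All results are derived analytically.

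## 1 Introduction

A spontaneously broken $U(1)_X$ with a charge-conjugation symmetry is the simplest renormalisable setting for vector dark matter (VDM) [1–3]. The dark gauge boson is stable, and it communicates with the Standard Model (SM) through the mixing of the dark Higgs with the observed Higgs boson.

Duch, Grzadkowski and McGarrie [4] studied the renormalisation group equations (RGEs) of this model near the electroweak scale, requiring all couplings to stay below $2\pi$ up to $M_{\rm Pl}$. Shaikh and Di Mauro [5] confronted the dark Higgs resonance with current data. Refs. [6,7] analysed the energy dependence of its width and early kinetic decoupling. They reached masses of order 10 TeV, but with gauge couplings that do not meet the criterion of Ref. [4].

The closest work is that of Chen, Hu, Luo, Wei and Zhong [8], who applied this criterion to multi-TeV benchmarks. They found $m_{h_2}\sin\alpha\lesssim121.5$ GeV, and inferred by extrapolation that the resonance is viable for $1\le m_V/{\rm TeV}\le10$. They also reported that non-resonant annihilation fails above 1 TeV.

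Their limit on $m_{h_2}$ disappears as $\alpha\to0$, so it leaves the maximal dark matter mass open. Partial-wave unitarity gives only a bound of order 100 TeV [9], and the perturbative unitarity bounds of Ref. [10] concern other portal models.

We find that the maximal mass lies between 25 and 36 TeV. The relic density bounds the dark vacuum expectation value $v_S$. The resonance condition forces $\lambda_S\simeq2g_V^2$, so the Landau pole of $\lambda_S$ bounds $g_V$. Together these bound $m_V=g_Vv_S$. The thermal weighting of a resonance that we use goes back to Refs. [11,12], and the integration of the quartic running to Coleman and Weinberg [13].

Section 2 defines the model, Section 3 treats the experimental constraints and Section 4 the RGEs. Section 5 derives the mass bounds, and Section 6 concludes.

## 2 The model

The SM is extended by a gauge field $V_\mu$ and a complex scalar $S$ of unit charge, with invariance under $V_\mu\to-V_\mu$, $S\to S^*$. The scalar potential is

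$$
-\mu_H^2|H|^2+\lambda_H|H|^4-\mu_S^2|S|^2+\lambda_S|S|^4+\kappa|S|^2|H|^2 .
$$

We abbreviate $m=m_V$, $M=m_{h_2}$ and $g=g_V$; our $\kappa$ is $\lambda_{SH}$ of Ref. [8]. With $v=246$ GeV, $m_{h_1}=125$ GeV and $m=gv_S$,

$$
\lambda_H=\frac{m_{h_1}^2\cos^2\alpha+M^2\sin^2\alpha}{2v^2},\quad
\lambda_S=\frac{m_{h_1}^2\sin^2\alpha+M^2\cos^2\alpha}{2v_S^2},\quad
\kappa=\frac{(M^2-m_{h_1}^2)\sin2\alpha}{2vv_S}. \tag{1}
$$

We neglect electroweak masses relative to $m$. The corrections are of order $v^2/m^2$, which is $10^{-4}$ at 25 TeV. The final states can then be counted in the gauge basis: the four real components of $H$, and the radial mode $\phi$ of $S$.

The distance from the resonance is measured by

$$
z_0=\frac{M^2}{4m^2}-1 .
$$

For $M\gtrsim m$, the condition $\lambda_H<2\pi$ gives $\sin^2\alpha<4\pi v^2/M^2$. To the same accuracy, therefore,

$$
\lambda_S=2(1+z_0)g^2 . \tag{2}
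$$

## 3 Experimental constraints

### 3.1 Relic density

**Cross sections.** Define

$$
z=\frac{s}{4m^2}-1,\quad \beta=\sqrt{\frac z{1+z}},\quad E=2(\sqrt{1+z}-1),\quad p=1+\tfrac43z(1+z),\quad \Sigma=2\beta(1+z)\sigma .
$$

Since $z=E+E^2/4$, comparing powers of $E$ shows that both $p$ and $(1+z)^2$ are at most $e^{2E}$.

The amplitude into each real component of $H$ is $2\kappa m^2\,\epsilon_1\!\cdot\!\epsilon_2/(s-M^2+iM\Gamma)$, and $\sum|\epsilon_1\!\cdot\!\epsilon_2|^2=3p$. Hence

$$
\Sigma_H=\frac{p}{6v_S^2}\,\frac{\gamma_H}{(z-z_0)^2+\gamma^2},\qquad \gamma=\frac{M\Gamma}{4m^2}=\gamma_H+\gamma_V, \tag{3}
$$

$$
\gamma_H=\frac{\kappa^2}{32\pi g^2},\qquad \gamma_V=\eta\,p\,\beta,\qquad \eta=\frac{3g^2}{32\pi}.
$$

The partial width $\gamma_V$ may be evaluated at $z$ (running width) or at $z_0$ (constant width, zero for $z_0\le0$). Our bounds hold for both choices.

For $VV\to\phi\phi$, add the contact, $s$-, $t$- and $u$-channel diagrams in unitary gauge. Let $\mathbf e_{1,2}$ be the rest-frame polarisation vectors, and take the beam along the third axis. The amplitude is $2g^2\,\mathbf e_1^T\mathcal A\,\mathbf e_2$, with

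$$
\mathcal A=-KG+2\sum_\pm\frac{m^2G+\tilde Q_\pm\tilde Q_\pm^T}{m^2+Q_\pm^2},\qquad
K=\frac{s+2M^2}{s-M^2},\qquad G={\rm diag}(1,1,1+2z). \tag{4}
$$

Here $Q_\pm$ are the three-momentum transfers in the $t$ and $u$ channels. The vector $\tilde Q_\pm$ is $Q_\pm$ with its third component multiplied by $\sqrt{1+z}$. With $N={\rm Tr}\,\mathcal A^2$ and $\beta_f=\sqrt{1-4M^2/s}$,

$$
\Sigma_\phi=\frac{g^4\beta_f\langle N\rangle}{144\pi m^2}, \tag{5}
$$

where the brackets denote the angular average.

To bound $N$, set $a=\sum_\pm m^2/(m^2+Q_\pm^2)\in[0,2]$. Above threshold $K\in[1,2]$, and ${\rm Tr}\,G^2=3p$. The triangle inequality gives

$$
\sqrt N\le e^E\left[\sqrt3\,|2a-K|+2(2-a)\right].
$$

The bracket is convex in $(a,K)$, so it is largest at a corner of the range, where it equals $2\sqrt3+4$. Thus

$$
N\le56\,e^{2E}\quad\text{for all }M. \tag{6}
$$

**Abundance.** As in Ref. [8], we assume kinetic equilibrium and entropy conservation, and require $\Omega h^2\le0.12$ [14]. In terms of the yield this is $Y(\infty)\le Y_0=4.373\times10^{-10}\,{\rm GeV}/m$. With $x=m/T$, the Boltzmann equation [11] reads

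$$
\frac{dY}{dx}=-\frac{g_*^{1/2}\langle\sigma v\rangle}{J_0Y_0\,x^2}\,(Y^2-Y_{\rm eq}^2),\qquad
Y_{\rm eq}=\frac{135\,x^2K_2(x)}{4\pi^4h_{\rm eff}},
$$

where $J_0=(\sqrt{\pi/45}\,M_{\rm Pl}\,mY_0)^{-1}=7.094\times10^{-10}\ {\rm GeV}^{-2}$.

We take the following rounded bounds on the SM equation of state as inputs [15]:

- $g_*^{1/2}\le10.4$ and $h_{\rm eff}\le108$;
- $g_*^{1/2}\ge10$ for $T\ge100$ GeV, and $g_*^{1/2}\ge8.9$ for $T\ge5$ GeV;
- $h_{\rm eff}\ge100$ for $T\ge300$ GeV, and $h_{\rm eff}\ge95$ for $T\ge80$ GeV.

For any $x_1$, let

$$
J(x_1)=\int_{x_1}^\infty\frac{dx}{x^2}\,g_*^{1/2}\langle\sigma v\rangle,\qquad \rho=\frac{Y_{\rm eq}(x_1)}{Y_0}.
$$

Since $Y$ starts in equilibrium and $Y_{\rm eq}$ decreases, $Y\ge Y_{\rm eq}$. Dropping $Y_{\rm eq}^2$ for $x>x_1$ gives $1/Y(\infty)\le1/Y_{\rm eq}(x_1)+J/(J_0Y_0)$. Replacing it instead by $Y_{\rm eq}^2(x_1)$ gives $Y(\infty)\le Y_{\rm eq}(x_1)\coth(\rho J/J_0)$. Therefore

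$$
\Omega h^2\le0.12\ \Longrightarrow\ J(x_1)\ge J_0(1-1/\rho), \tag{7}
$$

$$
\rho<1\ \text{ and }\ J(x_1)\ge J_0\,\frac{{\rm artanh}\,\rho}{\rho}\ \Longrightarrow\ \Omega h^2\le0.12 . \tag{8}
$$

**Thermal average.** The relativistic average [11] is

$$
\langle\sigma v\rangle=\frac{2x}{K_2^2(x)}\int_0^\infty dz\,\sqrt z\,\Sigma\,K_1\big(x(2+E)\big). \tag{9}
$$

Successive truncations of the large-argument series bracket the Bessel functions [16]. In units of $\sqrt{\pi/2x}\,e^{-x}$,

$$
1\le K_1\le1+\frac3{8x},\qquad 1+\frac{15}{8x}\le K_2\le1+\frac{15}{8x}+\frac{105}{128x^2}.
$$

These give

$$
\frac{\langle\sigma v\rangle}{x^2}\le2\int dz\,\Sigma\,\sqrt{\frac E{\pi x}}\,e^{-xE}. \tag{10}
$$

For $x\ge30$ we also have $K_2^2\le1+4/x$ in the same units, and $\sqrt x/(x+4)\ge(x+9)^{-1/2}$. Since $p^2(1+E/4)\ge1+E/2$, it follows that

$$
\frac{\langle\sigma v\rangle}{x^2}\ge2\int dz\,\frac{\Sigma_H}{p}\sqrt{\frac E{\pi(x+9)}}\,e^{-(x+9)E}. \tag{11}
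$$

The $x$ integrals are done with $\int_{x_1}^\infty\sqrt{E/\pi x}\,e^{-xE}dx={\rm erfc}\sqrt{x_1E}$.

### 3.2 Direct detection

The spin-independent cross section on a nucleon is [8]

$$
\sigma_{\rm SI}=\frac{g^2\sin^22\alpha\;m_N^4f_N^2}{4\pi v^2}\left(\frac1{m_{h_1}^2}-\frac1{M^2}\right)^2,\qquad f_N=0.3. \tag{12}
$$

The LZ limit [17] is strongest near 40 GeV, where it is $2.2\times10^{-48}\,{\rm cm}^2$. A smaller cross section is therefore allowed at any mass.

### 3.3 Other experimental constraints

Invisible Higgs decays are closed in our mass range. The present annihilation rate is $\Sigma(z=0)$. Following Ref. [8], we compare it with the Fermi-LAT dwarf limit [18], which is above $10^{-24}\,{\rm cm^3\,s^{-1}}$ at 10 TeV and weakens with increasing mass.

## 4 The renormalisation group equations and perturbativity constraints

We adopt the criterion of Refs. [4,8]. The couplings (1) are set at $\mu=m_t$ and must stay below $2\pi$ up to $M_{\rm Pl}=1.22\times10^{19}$ GeV. Put $\ell=1/16\pi^2$ and $t=\ell\ln(\mu/m_t)$, so that the running ends at $t_P=0.24567$. A dot denotes $d/dt$.

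Through two loops [19],

$$
\frac{dg^2}{dt}=\tfrac23g^4+8\ell g^6, \tag{13}
$$

$$
\begin{aligned}
\dot\lambda_S={}&20\lambda_S^2-12g^2\lambda_S+6g^4+\ell\left(-240\lambda_S^3+112g^2\lambda_S^2+\tfrac{316}3g^4\lambda_S-\tfrac{208}3g^6\right)\\
&+\kappa^2\left[2+\ell\left(12g_2^2+4g_1^2-12y_t^2-20\lambda_S-8\kappa\right)\right].
\end{aligned} \tag{14}
$$

The last bracket is positive when $\lambda_S,|\kappa|<2\pi$. For this we need only $y_t<3$, far above its SM trajectory. The portal coupling thus always speeds up the growth of $\lambda_S$.

It is convenient to use $\xi=\lambda_S-\frac3{10}g^2$, which at one loop obeys

$$
\dot\xi=20\xi^2+4g^4+2\kappa^2 . \tag{15}
$$

### 4.1 Necessary conditions

*With either one- or two-loop running, perturbativity requires at $\mu=m_t$ that*

$$
g^2<3.6\quad\text{for all }z_0,\qquad\qquad g^2<\frac{0.217}{1.7+2z_0}\quad\text{for }z_0\ge-0.2 . \tag{16}
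$$

*First bound.* The solution of (13) diverges at

$$
t=\tfrac32\left[g^{-2}-12\ell\ln\left(1+\frac1{12\ell g^2}\right)\right].
$$

This decreases with $g$, and equals $0.2414<t_P$ at $g^2=3.6$. At one loop, (15) diverges before $t=\pi/(\sqrt{80}\,g^2)$, which gives the stronger bound $g^2<1.43$.

*Second bound.* For $\xi\ge0$, Eqs. (13) and (14) give

$$
\dot\xi\ge20\xi^2+4g^4-\ell\left(240\xi^3+104g^2\xi^2-107g^4\xi+37g^6\right).
$$

In the region $\xi\ge1.3g^2$ we have $104g^2\le80\xi$ and $107\xi\ge37g^2$. Hence

$$
\dot\xi\ge20\xi^2(1-b\xi),\qquad b=1/\pi^2, \tag{17}
$$

which also holds at one loop.

The flow cannot leave this region while $\xi<2\pi$. Indeed, on its boundary $\dot\xi>12g^4$, whereas $1.3\,dg^2/dt<1.2g^4$. By (2), the initial value is $\xi_0=(1.7+2z_0)g^2$, which lies in the region when $z_0\ge-0.2$.

Integrating (17), $\xi$ reaches $2\pi$ no later than

$$
t=\frac1{20}\left[\frac1{\xi_0}-\frac1{2\pi}+b\ln\frac{2\pi(1-b\xi_0)}{\xi_0(1-2\pi b)}\right].
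$$

This decreases with $\xi_0$, and equals $0.2445<t_P$ at $\xi_0=0.217$. This proves (16).

The second bound is stronger than the values $g=0.514$ and $0.536$ listed as perturbative in Table 1 of Ref. [8]. Those mass windows have $z_0>-0.16$, where (16) requires $g<0.40$. We cannot reconcile these entries with Eqs. (1) and (14).

### 4.2 A perturbative family

*With one-loop running, all points with*

$$
g=0.33,\qquad z_0=1.2\times10^{-3},\qquad \kappa>0,\qquad \gamma_H\le5\times10^{-4} \tag{18}
$$

*are perturbative up to $M_{\rm Pl}$.*

Their initial values are $\xi=0.1854$, $\kappa<0.074$ and $\lambda_H<0.136$. The remaining quartic couplings obey

$$
\dot\lambda_H=24\lambda_H^2+12\lambda_Hy_t^2-6y_t^4-B\lambda_H+A+\kappa^2,
$$

$$
\dot\kappa/\kappa=4\kappa+12\lambda_H+8\lambda_S-6g^2+6y_t^2-B/2,
$$

with $B=9g_2^2+3g_1^2$ and $A=B^2/72+g_1^4/4$. We neglect the lighter Yukawa couplings.

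*SM couplings.* We start from $(g_1,g_2,g_3,y_t)=(0.358,0.648,1.167,0.937)$ [20]. The explicit one-loop gauge solutions give $2.9\le B\le4.17$, $A\le0.063B$, and

$$
C\equiv16g_3^2+\tfrac92g_2^2+\tfrac{17}6g_1^2\ge\frac{21.7}{q}+1.75,\qquad q=1+19.1t .
$$

The variable $u=1/y_t^2$ obeys $\dot u=Cu-9$. On the line $u=1.13+14t\simeq0.397+0.733q$, we have $Cu\ge16.6+8.6/q+1.28q>23$, so $\dot u>14$. The solution starts above this line and cannot cross it. Thus $y_t^2\le1/(1.13+14t)$.

*Quartic couplings.* We claim that throughout the running

$$
\kappa<\xi/2,\qquad \lambda_H<0.6\,\xi+0.03 . \tag{19}
$$

Both inequalities hold initially, and $\xi$ increases by (15). Suppose that they hold up to some $t$.

At a point where $\lambda_H=0.6\xi+0.03$, the inequality $12\lambda_Hy_t^2-6y_t^4\le6\lambda_H^2$ gives

$$
\dot\lambda_H\le11.05\xi^2-0.66\xi+0.123<12\xi^2\le0.6\,\dot\xi .
$$

So the second inequality cannot fail first. For the first inequality,

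$$
\frac d{dt}\ln\frac\kappa\xi\le6y_t^2-2.8\xi-3.6g^2-1.09\le\frac6{1.13+14t}-2 .
$$

The integral of the right side never exceeds $0.152$. Hence $\kappa/\xi\le0.40\,e^{0.152}<0.47$, and (19) persists.

Since $g^2\le0.1109$ up to $t_P$, Eqs. (15) and (19) give $\dot\xi\le20.5\xi^2+0.0492$. Integrating,

$$
\xi(t_P)\le0.04899\cot(0.25833-1.0043\,t_P)<4.3 .
$$

Thus $\lambda_S<4.4$, $\kappa<2.2$ and $\lambda_H<2.7$. Also $\dot\lambda_H>-6$, so $\lambda_H>-1.5$. This proves the statement.

The $\kappa$-independent two-loop term in (14) is negative on these trajectories, so it slows the growth of $\lambda_S$. We have not carried the other two-loop terms through this argument, and we claim (18) at one loop only.

## 5 Parameter space of the heavy-mass region

In the framework of Sections 2–4 we establish three results.

1. Every point that is perturbative at one or two loops and has $\Omega h^2\le0.12$ satisfies $m_V<36$ TeV.
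2. For every $m_V$ between 10 and 25 TeV, a point of the family (18) has $\Omega h^2=0.12$ and passes the LZ and Fermi-LAT limits.
3. Non-resonant annihilation is viable at $m_V=2.5$ TeV.

For the first result we may suppose $m\ge30$ TeV. Taking $x_1=26$ gives $\rho>186$. Equations (7) and (10) then require

$$
I\equiv2\int dz\,(\Sigma_H+\Sigma_\phi)\,{\rm erfc}\sqrt{26E}>6.78\times10^{-11}\ {\rm GeV}^{-2}. \tag{20}
$$

We will show that every perturbative point has

$$
m^2I<0.0876 . \tag{21}
$$

Together, (20) and (21) give $m<35.95$ TeV.

Write $I=I_H+I_\phi$ and set $W(z)={\rm erfc}\sqrt{24E}$. Because $e^y\,{\rm erfc}\sqrt y$ decreases with $y$, we have $e^{2E}\,{\rm erfc}\sqrt{26E}\le W$. Equations (3), (5) and (6) then give

$$
m^2I_H\le\frac\pi3g^2F,\qquad F=\frac1\pi\int_0^\infty\frac{W\,\gamma_H\,dz}{(z-z_0)^2+\gamma^2}, \tag{22}
$$

$$
m^2I_\phi\le0.248\,g^4\int_{s\ge4M^2,\;z\ge0}W\,dz,\qquad \int_0^\infty W\,dz<0.0212 . \tag{23}
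$$

For $z_0\ge-0.5$, the $\phi\phi$ threshold lies at $E>0.82$. Then $m^2I_\phi<10^{-7}$, and this channel is negligible.

### 5.1 The $s$-channel resonance region

**Sum rule.** Since $W\le1$ and $\gamma\ge\gamma_H$, we have $F\le1$. Thus

$$
I_H\le\frac{\pi}{3v_S^2},
$$

whatever the mixing angle and the position of the pole. For $m\ge1$ TeV and $z_0\ge-0.5$, the same steps with $x_1=20$ give

$$
v_S<124\ {\rm TeV}. \tag{24}
$$

As a check, (24) requires $g\gtrsim0.010,\ 0.016,\ 0.024$ at $m=1.25,\ 2,\ 3$ TeV. The smallest couplings found numerically for the corresponding benchmarks of Ref. [8] are $0.010,\ 0.017,\ 0.028$.

**Upper bound.** For $-0.2\le z_0\le0$, at most half of the Lorentzian lies at $z>0$. So $F\le1/2$, and (16) gives $g^2F<0.0835$.

For $z_0>0$, take first the running width, which satisfies $\gamma\ge\tilde\gamma\equiv\gamma_H+\eta\sqrt z$. Define a phase $\theta\in(0,\pi)$ by $\cot\theta=(z_0-z)/\tilde\gamma$. Then

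$$
\frac{d\theta}{dz}=\frac{\gamma_H+\frac\eta2\left(\sqrt z+z_0/\sqrt z\right)}{(z-z_0)^2+\tilde\gamma^2}\ge\frac{\gamma_H+\eta\sqrt{z_0}}{(z-z_0)^2+\gamma^2}.
$$

The phase starts at $\arctan\tau$, where $\tau=\gamma_H/z_0$. It passes $\pi/2$ at $z=z_0$ and tends to $\pi$. We use $W\le1$ below $z_0$, and $W\le{\rm erfc}\,\zeta$ above it, where $\zeta=\sqrt{24E(z_0)}$. This gives

$$
F\le\frac{1-\frac1\pi\arctan\tau-\frac12{\rm erf}\,\zeta}{1+\eta/(\tau\sqrt{z_0})}. \tag{25}
$$

For a constant width, the same bound follows with $\tilde\gamma=\gamma_H+\eta\sqrt{z_0}$.

At fixed $\tau$ and $z_0$, the product of $g^2$ and the right side of (25) increases with $g$. By (16) we may therefore set $g^2=0.12765$. We claim that the right side is then at most $0.654$.

If $\zeta\ge0.8$ or $\tau\ge2$, the numerator alone is below $0.65$. Otherwise $\eta/\sqrt{z_0}\ge0.0185/\zeta$, and it suffices to show that

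$$
\tfrac12{\rm erf}\,\zeta+\tfrac1\pi\arctan\tau+\frac{0.012}{\tau\zeta}\ge0.346 .
$$

Concavity of erf and arctan, with the arithmetic–geometric mean inequality, bounds the left side from below in each remaining case:

| Range | Lower bound |
|---|---|
| $\tau\le1,\ \zeta\le0.5$ | $0.52\zeta+0.25\tau+0.012/(\tau\zeta)\ge0.347$ |
| $\tau\le1,\ 0.5\le\zeta\le0.8$ | $0.26+0.25\tau+0.015/\tau\ge0.38$ |
| $1\le\tau\le2,\ \zeta\le0.8$ | $0.46\zeta+0.25+0.006/\zeta\ge0.355$ |

So again $g^2F<0.0835$. By (22), this proves (21) for all $z_0\ge-0.2$.

**Viable points up to 25 TeV.** Take the point (18) with $\gamma_H=5\times10^{-4}$ and $m=25$ TeV. It has $M=50.03$ TeV, $v_S=75.8$ TeV and $\sin\alpha=5.5\times10^{-4}$.

Choose $x_1=33$, so that $\rho<0.24$. By (8), it is enough to show $J\ge1.02J_0$. We use $g_*^{1/2}\ge10$ for $x\le250$ and $g_*^{1/2}\ge8.9$ for $x\le5000$, and discard all later annihilation. Equation (11) gives

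$$
J\ge\frac1{3v_S^2}\int_0^\infty\frac{w(z)\,\gamma_H\,dz}{(z-z_0)^2+\gamma^2},
$$

$$
w=10\,{\rm erfc}\sqrt{42E}-1.1\,{\rm erfc}\sqrt{259E}-8.9\,{\rm erfc}\sqrt{5009E}\ \ge0 .
$$

On each interval $[z_-,z_+]$ of Table 1,

$$
w\ge w_-\equiv10\,{\rm erfc}\sqrt{42z_+}-1.1\,{\rm erfc}\sqrt{250z_-}-8.9\,{\rm erfc}\sqrt{5000z_-}.
$$

For either width prescription, $\gamma\le\bar\gamma\equiv\gamma_H+\gamma_V(\max(z_+,z_0))$. The interval therefore contributes at least $w_-L$ to the integral, where

$$
L=\frac{\gamma_H}{\bar\gamma}\left[\arctan\frac{z_+-z_0}{\bar\gamma}-\arctan\frac{z_--z_0}{\bar\gamma}\right].
$$

*Table 1. Terms in the lower bound on $J$. The widths are rounded up; $w_-$ and $L$ are rounded down.*

| $10^3z_-$ | $10^3z_+$ | $10^3\bar\gamma$ | $w_-$ | $L$ |
|---|---|---|---|---|
| 0.2 | 0.5 | 0.613 | 6.14 | 0.138 |
| 0.5 | 0.8 | 0.613 | 7.05 | 0.223 |
| 0.8 | 1.2 | 0.613 | 6.88 | 0.471 |
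| 1.2 | 1.6 | 0.631 | 6.65 | 0.447 |
| 1.6 | 2.0 | 0.646 | 6.41 | 0.260 |
| 2.0 | 2.6 | 0.667 | 6.05 | 0.187 |
| 2.6 | 3.6 | 0.696 | 5.54 | 0.128 |
| 3.6 | 6.0 | 0.754 | 4.57 | 0.098 |
| 6.0 | 12 | 0.861 | 3.06 | 0.056 |

The sum of the products $w_-L$ exceeds $12.7$. Hence $J>7.37\times10^{-10}\,{\rm GeV}^{-2}>1.03J_0$, and $\Omega h^2\le0.12$.

Now let $m=25f$ TeV with $0.4\le f\le1$, keeping the couplings fixed. The two upper limits $X=250$ and $X=5000$ become $fX$. The right side of (11) decreases with $x$. Each $x$ integral therefore retains at least the fraction $(fX-33)/(X-33)\ge f^2$ of its value. The prefactor $1/v_S^2$ grows by $f^{-2}$, and $\rho$ remains below $0.24$. So $\Omega h^2\le0.12$ for all these masses.

As $\kappa\to0$ at fixed $g$, $z_0$ and $m$, we have $I_H\to0$, and (7) fails. By continuity, some member of the family (18) has exactly $\Omega h^2=0.12$.

For all these points $\sin\alpha<1.4\times10^{-3}$, and (12) gives $\sigma_{\rm SI}<1.3\times10^{-49}\,{\rm cm}^2$. The present annihilation rate is at most

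$$
\frac{\gamma_H}{6v_S^2(z_0^2+\gamma_H^2)}\lesssim1.0\times10^{-25}f^{-2}\ {\rm cm^3\,s^{-1}} .
$$

Both are below the limits of Section 3. This proves the second result.

### 5.2 The $t/u$-channel dominated non-resonant region

**Upper bound.** For $z_0\le-0.2$, we drop the width in (22) and use $|\kappa|<2\pi$:

$$
m^2I_H\le\frac{0.0212\,\kappa^2}{96\pi z_0^2}<\frac{0.0028}{z_0^2}.
$$

For $-0.5\le z_0\le-0.2$ this is at most $0.07$, and $I_\phi$ is negligible. For $z_0<-0.5$ it is at most $0.0112$, while (16) and (23) give $m^2I_\phi<0.0682$. In both cases $m^2I<0.08$. This completes the proof of (21), and hence of the first result.

**A viable point at 2.5 TeV.** Consider $M\ll m$. Let $c$ be the cosine of the scattering angle, and put $d=1-\beta^2c^2$ and $a=(1-\beta^2)/d$.

The entry of $\mathcal A$ normal to the scattering plane is $2a-1$. The remaining $2\times2$ block has trace $4/d$ and determinant $(8-4\beta^2)/d-4a^2-1$. Hence

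$$
N=11+\frac{\beta^2h}{d^2},\qquad h=12(3c^2-1)+\beta^2(12-12c^2-8c^4).
$$

Both $h$ and $d^{-2}$ increase with $c^2$, and $\langle h\rangle=32\beta^2/5\ge0$. Chebyshev's integral inequality gives $\langle N\rangle\ge11$ at every energy. Thus

$$
\Sigma_\phi\ge\sigma_0\equiv\frac{11g^4}{144\pi m^2}.
$$

The threshold value $\sigma_0$ is known [21], up to the normalisation of the charge. For constant $\Sigma$, the average (9) equals $\Sigma K_1^2(x)/K_2^2(x)$. It follows that $\langle\sigma v\rangle\ge\sigma_0(1-3/x)$.

Take the benchmark of Ref. [8], $M=100$ GeV and $\sin\alpha=0.01$, with $g=0.93$ and $m=2.5$ TeV. Then $\sigma_0=2.91\times10^{-9}\,{\rm GeV}^{-2}$. At $x_1=31$ we have $\rho<0.17$, so (8) requires $J\ge1.01J_0$. Integrating down to $T=5$ GeV,

$$
J\ge8.9\,\sigma_0\left(\frac1{31}-\frac1{500}-\frac3{2\cdot31^2}\right)>1.04J_0 .
$$

The margin exceeds the neglected mass corrections, which are at most of order one per cent. So $\Omega h^2\le0.12$.

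The coupling is below the two-loop limit $0.974$ obtained for this benchmark in Ref. [8]. We can also check it at one loop. Here $\kappa\sim10^{-4}$ is negligible, and the equation for $\lambda_S/g^2$ integrates to [13]

$$
\frac{\lambda_S}{g^2}=\frac{19}{60}+\frac{\sqrt{719}}{60}\tan\left(\frac{\sqrt{719}}3\int_0^tg^2dt'-0.615\right).
$$

This gives $\lambda_S(M_{\rm Pl})\simeq3.6<2\pi$.

Equation (12) gives $\sigma_{\rm SI}=1.6\times10^{-47}\,{\rm cm}^2$. This is below the LZ limit at 2.5 TeV, and it can be lowered further by reducing $\alpha$. The present annihilation rate, $3.4\times10^{-26}\,{\rm cm^3\,s^{-1}}$, is also allowed. This proves the third result.

The result contradicts the exclusion above 1 TeV in Ref. [8]. Table 2 of that paper assigns $\Omega h^2=0.12$ to $g=0.972$ and $m=1$ TeV. At that point $\sigma_0=2.5\times10^{-25}\,{\rm cm^3\,s^{-1}}$, about ten times the thermal value. We have not identified the origin of the difference.

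## 6 Conclusions

The maximal mass of thermal VDM in the $U(1)_X$ Higgs portal model, if perturbative to the Planck scale, satisfies

$$
25\ {\rm TeV}\le m_V^{\max}<36\ {\rm TeV}.
$$

The upper bound holds with one- or two-loop running, for all values of $m_{h_2}$, $g_V$ and $\alpha$. The lower bound is realised with one-loop running, at a point where $m_{h_2}$ exceeds $2m_V$ by $0.06\%$. It extends the previously reported range by a factor of 2.5. The non-resonant region likewise reaches at least 2.5 TeV. Our estimates do not decide the masses between 25 and 36 TeV.

These statements share the physical assumptions of Ref. [8]. They do not cover early kinetic decoupling [6], entropy injection, or Sommerfeld and bound-state effects, and they do not impose absolute vacuum stability at high scales. Starting the running at $m_{h_2}$ instead of $m_t$ would shorten $t_P$ by about 15%, which we estimate would raise the ceiling by about 9%.

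The heaviest viable points are far below the reach of direct detection. Their present annihilation rate, of order $10^{-25}\,{\rm cm^3\,s^{-1}}$, makes Cherenkov observations of the Galactic centre the natural way to test them.
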